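\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}

\title{\Large Stefan foliations which are not finitely generated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By means of an entropy obstruction, we show that a singular foliation in the sense of Stefan and Sussmann need not come from a finitely generated involutive module of vector fields, even locally and up to homeomorphism.
\end{abstract}

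\section*{Introduction}
Two definitions of a smooth singular foliation are in common use. For Stefan \cite{st} and Sussmann \cite{su}, it is a partition into leaves whose tangent spaces are spanned by smooth vector fields. For Androulidakis and Skandalis \cite{as}, it is a locally finitely generated involutive module of vector fields, and their construction of the holonomy groupoid depends on this finiteness. By a theorem of Hermann \cite{he}, every such module defines a Stefan foliation. To our knowledge, it has remained open whether every Stefan foliation is obtained in this way, either globally or locally; see \cite{llr} and \cite{mi} for comparisons of the two notions. The closest result is due to Drager, Lee, Park and Richardson \cite{dlpr}. They proved that finitely many vector fields always suffice to span the tangent spaces, but the module generated by these fields need not be involutive. They also showed that the module of all tangent vector fields need not be finitely generated.

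We answer the question negatively. There is a local counterexample in the plane (Theorem \ref{plane}), which is the lowest possible dimension. In every dimension $n\geq 3$, there is a local counterexample which is not even homeomorphic to the foliation defined by such a module (Theorem \ref{main}). In particular, it is not locally homeomorphic to the orbit foliation of any Lie algebroid. The latter example relies on a general restriction on the foliations of \cite{as}: the holonomy of the leaves of a given dimension has zero entropy on every totally disconnected transversal (Theorem \ref{entropy}). Thus neither a suspended horseshoe nor an exceptional minimal set can be the set of singular leaves.

\section{Preliminaries}
Manifolds are Hausdorff, second countable and without boundary, and \textit{smooth} means $C^\infty$. Throughout, $M$ is a manifold of dimension $n$. General references for this section are \cite{as} and \cite{llr}.

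\begin{definition}
A \textit{Stefan foliation} $\cL$ of $M$ is a partition of $M$ into connected injectively immersed submanifolds, called \textit{leaves}, such that every vector tangent to a leaf is a value of a smooth vector field on $M$ tangent to all the leaves.
\end{definition}

A vector field tangent to all the leaves restricts to a smooth vector field on each leaf. By uniqueness of integral curves, its flow preserves each leaf and is smooth there. The restriction $\cL|_U$ to an open set $U$ is the Stefan foliation whose leaves are the components of the open submanifolds $L\cap U\subset L$, for $L\in\cL$. Two Stefan foliations are \textit{homeomorphic} if some homeomorphism between the ambient manifolds maps each leaf onto a leaf.

\begin{definition}
Let $\cF$ be a $C^\infty(M)$-module of compactly supported smooth vector fields. It is \textit{involutive} if $[\cF,\cF]\subset\cF$. It is \textit{locally finitely generated} if for every point there are a neighborhood $U$ and $X_1,\dots,X_r\in\cF$ such that each element of $\cF$ is, on $U$, a combination of the $X_i$ with smooth coefficients. A Stefan foliation is \textit{finitely generated} if there is a module $\cF$ with these two properties such that
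$$T_xL=\{X(x):X\in\cF\}$$
for every leaf $L$ and every $x\in L$.
\end{definition}

The finitely generated Stefan foliations are therefore exactly the partitions into leaves of the singular foliations of \cite{as}.

\begin{example}\label{ex}
\begin{enumerate}
\item The orbit foliation of a Lie algebroid is finitely generated: take for $\cF$ the image under the anchor of the compactly supported sections. This includes actions of connected Lie groups and the symplectic foliations of Poisson manifolds.
\item Let $\cL$ be a Stefan foliation and let $Z\subset M$ be a closed union of leaves. The leaves contained in $Z$ and the components of $M\setminus Z$ form a Stefan foliation $\cL_Z$. Indeed, its tangent spaces are spanned by the vector fields tangent to $\cL$ together with those supported in $M\setminus Z$.
\item When $\cL$ is the partition of $\R^n$ into the trajectories of a vector field $Y$, we write $\cL(Y,Z)$ for $\cL_Z$. Its tangent spaces are spanned by $Y,f\partial_1,\dots,f\partial_n$, where $f$ is any smooth function with zero set $Z$.
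\end{enumerate}
\end{example}

For $0\leq k<n$, let $S_k$ be the union of the $k$-dimensional leaves of $\cL$, with the topology induced by $M$. We shall use a symbolic version of the entropy of Ghys, Langevin and Walczak \cite{glw}, formulated so that it involves no smooth structure.

\begin{definition}
A \textit{totally disconnected transversal} of $S_k$ is a nonempty compact totally disconnected set $T\subset S_k$ for which there is a homeomorphism $\beta$ from $\R^k\times T$ onto an open subset of $S_k$ such that, for all $\tau\in T$, we have $\beta(0,\tau)=\tau$ and $\beta(\R^k\times\{\tau\})$ is contained in a leaf.
\end{definition}

\begin{definition}
Let $A$ be a topological space. A \textit{leafwise homotopy} is a continuous map $H:[0,1]\times A\to S_k$ such that each set $H([0,1]\times\{a\})$ is contained in a leaf. A \textit{holonomy map} of $T$ is a map $h:A\to T$, with $A$ open and closed in $T$, for which there is a leafwise homotopy satisfying $H(0,\tau)=\tau$ and $H(1,\tau)=h(\tau)$ for all $\tau\in A$.
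\end{definition}

\begin{definition}
Let $h_i:A_i\to T$ be a finite family of holonomy maps. Two points of $T$ are \textit{$\ell$-equivalent} if each composition $h_{i_j}\circ\dots\circ h_{i_1}$ with $j\leq\ell$ is defined either at both points or at neither. Let $N(\ell)$ be the number of equivalence classes. The \textit{entropy} of the family is
$$\limsup_{\ell\to\infty}\frac{1}{\ell}\log N(\ell).$$
\end{definition}

\begin{remark}\label{inv}
A $k$-dimensional leaf is a countable union of compact subsets of $M$ homeomorphic to $[0,1]^k$. By the countable sum theorem (\cite[Chapter III]{hw}), it has topological dimension $k$ as a subspace of $M$. A homeomorphism between Stefan foliations therefore preserves the sets $S_k$. It follows that it preserves totally disconnected transversals, holonomy maps and entropy.
\end{remark}

\section{Obstructions to the finite generation of a Stefan foliation}
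We need the following consequence of a bound of Milnor (\cite[Theorem 3]{mil}).

\begin{theorem}[Milnor]\label{milnor}
The number of connected components of a subset of $\R^q$ defined by polynomial inequalities $P_1\geq0,\dots,P_m\geq0$ is bounded in terms of $q$ and $\sum_i\deg P_i$ only.
\end{theorem}

It yields an estimate for the sublevel sets of a smooth function. The method of approximation by Taylor polynomials on small cubes is Yomdin's \cite{yo}, and much more general estimates of this kind can be found in \cite{bpp}. We include the short proof of the case that we use.

\begin{lemma}\label{count}
Let $\delta\geq0$ be a smooth function on an open set $\Omega\subset\R^q$, with compact zero set $T$, and let $K\subset\Omega$ be a compact neighborhood of $T$. Let $\nu(\varepsilon)$ be the number of connected components of
$$E(\varepsilon)=\{x\in K:\delta(x)\leq\varepsilon\}$$
which meet $T$. Then for every integer $r\geq1$, we have $\nu(\varepsilon)=O(\varepsilon^{-q/r})$ as $\varepsilon\to0$.
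\end{lemma}
\begin{proof}
By Taylor's formula, there is $c>0$ such that for each closed cube $Q\subset K$ of side $s$, some polynomial $P_Q$ of degree less than $r$ satisfies $|\delta-P_Q|\leq cs^r$ on $Q$. Choose $s$ with $cs^r=\varepsilon/2$ and divide $\R^q$ into a grid of closed cubes of side $s$. There are $O(s^{-q})=O(\varepsilon^{-q/r})$ cubes which meet $T$, and they lie in $K$ when $\varepsilon$ is small. For such a cube,
$$T\cap Q\subset\{x\in Q:P_Q(x)\leq\varepsilon/2\}\subset E(\varepsilon).$$
By Theorem \ref{milnor}, the number of components of the middle set is bounded in terms of $q$ and $r$. The same bound holds for the number of components of $E(\varepsilon)$ which meet $T\cap Q$. Summing over the cubes gives the result.
\end{proof}

Let $\cL$ be a finitely generated Stefan foliation of $M$, with module $\cF$. Fix $0\leq k<n$, put $q=n-k$, and let $W\subset M$ be a relatively compact open set. The next lemma is the classical computation behind Hermann's theorem \cite{he}. It is the only place where finite generation and involutivity are used.

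\begin{lemma}\label{Delta}
There is a smooth function $\Delta\geq0$ on $W$ with the following properties:
\begin{enumerate}
\item $\Delta(x)=0$ if and only if the leaf through $x$ has dimension at most $k$;
\item for each $X\in\cF$, there is a constant $C$ such that $|X\Delta|\leq C\Delta$ on $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Using a finite cover of $\overline W$ and a partition of unity, we find $X_1,\dots,X_r\in\cF$ which generate $\cF$ on a neighborhood of $\overline W$. For $I=(i_0<\dots<i_k)$, put $X_I=X_{i_0}\wedge\dots\wedge X_{i_k}$. Choose a bundle metric $G$ on $\Lambda^{k+1}TM$ and set
$$\Delta=\sum_IG(X_I,X_I).$$
The first property is clear. If $X\in\cF$, then $[X,X_i]\in\cF$ for all $i$. Hence the Lie derivative of $X_I$ has the form $L_XX_I=\sum_Jc_{IJ}X_J$, with $c_{IJ}$ smooth near $\overline W$, and
$$X\Delta=2\sum_{I,J}c_{IJ}G(X_J,X_I)+\sum_I(L_XG)(X_I,X_I).$$
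The functions $c_{IJ}$ and the tensor $L_XG$ are bounded on $\overline W$, which gives the second property.
\end{proof}

Let $z\in S_k\cap W$. Choose $Y_1,\dots,Y_k\in\cF$ linearly independent at $z$, and an embedding $\sigma:\Sigma\to W$ of an open ball $\Sigma\subset\R^q$ centered at $0$, transverse to the leaf at $\sigma(0)=z$. After shrinking $\Sigma$, and for a small open cube $B\subset\R^k$ centered at $0$, the map
$$\Theta(t,y)=\exp(t_1Y_1)\circ\dots\circ\exp(t_kY_k)(\sigma(y))$$
is a diffeomorphism from $B\times\Sigma$ onto a neighborhood $V\subset W$ of $z$, which can be taken arbitrarily small. Define $p:V\to\Sigma$ by $p(\Theta(t,y))=y$, and put $\delta=\Delta\circ\sigma$. We call $(V,p,\delta)$ a \textit{chart}, and the fibers of $p$ its \textit{plaques}. Charts have three properties.
\begin{enumerate}
\item[(a)] There is $C\geq1$ such that $C^{-1}\,\delta\circ p\leq\Delta\leq C\,\delta\circ p$ on $V$. This follows from Lemma \ref{Delta} and Gronwall's inequality, applied along the $k$ flows which define $\Theta$.
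\item[(b)] We have $S_k\cap V=p^{-1}(\delta^{-1}(0))$. Indeed, each map $t\mapsto\Theta(t,y)$ is an immersion into a leaf, so the leaves meeting $V$ have dimension at least $k$. Thus $S_k\cap V$ is the zero set of $\Delta$ in $V$, and (a) applies.
\item[(c)] The map $p$ is constant on every connected subset of $V$ contained in a leaf $L\subset S_k$. Indeed, the plaques which meet $L$ are disjoint open subsets of the second countable manifold $L$. Hence $p(L\cap V)$ is countable, so it is totally disconnected.
\end{enumerate}

\begin{lemma}\label{hol}
Let $H:[0,1]\times A\to S_k\cap W$ be a leafwise homotopy and let $a\in A$. Let $(V,p,\delta)$ and $(V',p',\delta')$ be charts containing $H(0,a)$ and $H(1,a)$ respectively. Then there are a constant $C\geq1$ and a smooth map $g$, from a neighborhood of $p(H(0,a))$ in $\Sigma$ to $\Sigma'$, such that
$$C^{-1}\delta\leq\delta'\circ g\leq C\delta$$
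and $g(p(H(0,b)))=p'(H(1,b))$ for all $b\in A$ close to $a$.
\end{lemma}
\begin{proof}
Choose $0=s_0\leq s_1\leq\dots\leq s_{m+1}=1$ and charts $(V_j,p_j,\delta_j)$, $0\leq j\leq m$, such that
$$H([s_j,s_{j+1}]\times\{a\})\subset V_j,$$
the first and the last chart being the given ones. For $1\leq j\leq m$, the point $z_j=H(s_j,a)$ lies in $V_{j-1}\cap V_j$. Write $z_j=\Theta_{j-1}(t^j,y^j)$ and define, for $y$ near $y^j$,
$$g_j(y)=p_j(\Theta_{j-1}(t^j,y)).$$
Applying (a) in both charts, we get $C_j^{-1}\delta_{j-1}\leq\delta_j\circ g_j\leq C_j\delta_{j-1}$ for some $C_j\geq1$.

Suppose that $z=\Theta_{j-1}(t,y)\in S_k$ is close to $z_j$. The segment from $t$ to $t^j$ gives a path from $z$ to $\Theta_{j-1}(t^j,y)$ which stays in $V_j$ and in the leaf of $z$. By (c),
\begin{equation}\label{trans}
p_j(z)=g_j(p_{j-1}(z)).
\end{equation}
For $b$ close to $a$, the path $H([s_j,s_{j+1}]\times\{b\})$ is still contained in $V_j$, so $p_j$ is constant on it by (c). Moreover, \eqref{trans} holds for $z=H(s_j,b)$. Hence $g=g_m\circ\dots\circ g_1$ is defined near $p(H(0,a))$ and has the required properties.
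\end{proof}

\begin{theorem}\label{entropy}
Let $\cL$ be a finitely generated Stefan foliation and let $T$ be a totally disconnected transversal of $S_k$. Then every finite family of holonomy maps $h_i:A_i\to T$ has zero entropy.
\end{theorem}
\begin{proof}
Choose $W$ containing $T$ and the images, which are compact, of leafwise homotopies defining the $h_i$.

We first identify $T$ with the zero set of a smooth function. Around a point of $T$, take a chart $(V,p,\delta)$ so small that $S_k\cap V\subset\beta(\R^k\times T)$. Since $T$ is totally disconnected, the second component of $\beta^{-1}$ is constant on each plaque contained in $S_k$. Hence $p$ is injective on $T\cap V$. Now let $\tau\in T\cap V$. If $B'$ is a small open ball around $0\in\R^k$ and $T'$ is a small open neighborhood of $\tau$ in $T$, then $\beta(B'\times T')$ is an open subset of $S_k\cap V$. Its image under $p$ is open in $\delta^{-1}(0)$ by (b), and equals $p(T')$ by (c). Thus $p$ maps $T\cap V$ homeomorphically onto an open subset of $\delta^{-1}(0)$.

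Partition $T$ into finitely many open and closed sets $T_j$, each contained in such a chart $(V_j,p_j,\delta_j)$. Choose open sets $\Omega_j\subset\Sigma_j$ with $\Omega_j\cap\delta_j^{-1}(0)=p_j(T_j)$, and translate them so that they become disjoint in $\R^q$. We obtain an open set $\Omega\subset\R^q$ and a smooth function $\delta\geq0$ on $\Omega$. From now on, we identify its zero set with $T$ by means of the $p_j$. Fix a compact neighborhood $K\subset\Omega$ of $T$, and let $E(\varepsilon)$ and $\nu(\varepsilon)$ be as in Lemma \ref{count}.

Next we extend the holonomy maps. By Lemma \ref{hol}, near each point of $A_i$ the map $h_i$ extends to a smooth map $g$, from an open subset of $\Omega$ to $\Omega$, such that $\delta\circ g$ is at most a constant times $\delta$. Partition $A_i$ into finitely many open and closed sets, each contained in the domain of one of these extensions, and take disjoint open neighborhoods of these sets. This gives an open set $O_i\supset A_i$ and a smooth extension $g_i:O_i\to\Omega$ of $h_i$ with
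\begin{equation}\label{dist}
\delta\circ g_i\leq C\delta,
\end{equation}
where $C>1$ can be chosen independent of $i$. After shrinking $O_i$, we may assume that $g_i(O_i)\subset K$ and that $O_i$ is disjoint from an open neighborhood $O_i'$ of $T\setminus A_i$. The function $\delta$ is positive on the compact sets $K\setminus(O_i\cup O_i')$. So there is $\varepsilon_0>0$ such that $E(\varepsilon_0)\subset O_i\cup O_i'$ for every $i$.

We claim that two points $\tau,\tau'\in T$ lying in a connected set $\Gamma\subset E(\varepsilon_0C^{-\ell})$ are $\ell$-equivalent. We argue by induction on $\ell$, the case $\ell=0$ being trivial. Let $\ell\geq1$ and fix $i$. As $\Gamma$ is connected, it is contained in $O_i'$ or in $O_i$. In the first case, $h_i$ is defined at neither point. In the second case, it is defined at both. The points $h_i(\tau)$ and $h_i(\tau')$ then lie in the connected set $g_i(\Gamma)$, which is contained in $E(\varepsilon_0C^{-(\ell-1)})$ by \eqref{dist}. Hence they are $(\ell-1)$-equivalent. Since $i$ is arbitrary, the claim follows.

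The claim gives $N(\ell)\leq\nu(\varepsilon_0C^{-\ell})$. By Lemma \ref{count}, the entropy is therefore at most $\frac qr\log C$ for every $r\geq1$. As $C$ does not depend on $r$, the entropy is zero.
\end{proof}

\begin{example}
Let $\cL$ be a smooth regular foliation of codimension one of a closed manifold, with an exceptional minimal set $Z$, that is, a minimal set which is transversally a Cantor set. Then $\cL_Z$ is not homeomorphic to a finitely generated foliation.

Indeed, by Sacksteder's theorem \cite{sa}, some loop in a leaf of $Z$, based at a point $x$, has a holonomy $f$ with $0<f'(x)<1$. Let $J$ be a small closed transverse arc around $x$ with endpoints outside $Z$, and put $T=J\cap Z$. The leaf of $x$ is dense in $Z$, so some holonomy germ $u$ of $\cL$ sends $x$ to another interior point of $J$. For large $m$, the maps $f_0=f^m$ and $f_1=u\circ f^m$ send $J$ onto disjoint subarcs of $J$ with endpoints outside $Z$. Their inverses give holonomy maps $h_0,h_1$ from two disjoint open and closed subsets of $T$ onto $T$. The $2^\ell$ compositions of length $\ell$ have disjoint nonempty domains, so $N(\ell)\geq2^\ell$. We conclude by Theorem \ref{entropy} and Remark \ref{inv}.
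\end{example}

To obtain local counterexamples, we let copies of a global one accumulate at a point. Let $Y_0$ be a compactly supported vector field on $\R^n$, and let $Z_0$ be a compact invariant set on which $Y_0$ does not vanish. Choose disjoint closed balls $D_j\subset\R^n\setminus\{0\}$, $j\geq1$, shrinking to the origin. Let $(Y_j,Z_j)$ be the image of $(Y_0,Z_0)$ under a similarity which sends the support of $Y_0$ into the interior of $D_j$. Choose $c_j>0$ with $\|c_jY_j\|_{C^j}\leq2^{-j}$, and set
\begin{equation}\label{acc}
Y=\sum_{j\geq1}c_jY_j,\qquad Z=\{0\}\cup\bigcup_{j\geq1}Z_j.
\end{equation}
Then $Y$ is smooth and $Z$ is a compact union of trajectories, so $\cL(Y,Z)$ is a Stefan foliation by Example \ref{ex}. Every open neighborhood $U$ of the origin contains some $D_j$. For such a $j$, the trajectories in $Z_j$ are leaves of $\cL(Y,Z)|_U$, and the set $S_1$ of this foliation meets $D_j$ exactly in $Z_j$.

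\begin{theorem}\label{plane}
There is a Stefan foliation $\cL$ of $\R^2$ such that, for every open neighborhood $U$ of the origin, $\cL|_U$ is not finitely generated.
\end{theorem}
\begin{proof}
In polar coordinates $(\rho,\theta)$, let $Y_0$ be a compactly supported vector field equal to
$$\partial_\theta+(\rho-1)(\rho-2)\partial_\rho$$
near the annulus $1\leq\rho\leq2$. In the coordinate $u=(\rho-1)/(2-\rho)$, defined for $\rho<2$, this expression becomes $\partial_\theta-u\partial_u$. Let $Z_0$ be the union of the circles $\rho=1$ and $\rho=2$ and of the spiral $u=e^{-\theta}$, $\theta\in\R$. Let $\cL=\cL(Y,Z)$ be given by \eqref{acc}.

Suppose that $\cL|_U$ is finitely generated. Take $k=1$, let $W$ be the interior of a ball $D_j\subset U$, and transport the coordinates $(\theta,u)$ to it. Choose a chart $(V,p,\delta)$ with $\sigma(y)=(0,y)$. By (b), the zeros of $\delta$ near $0$ are $0$ and the numbers $u_m=e^{-2\pi m}$. Since they accumulate at $0$, all derivatives of $\delta$ vanish there.

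Apply Lemma \ref{hol}, with this chart at both ends, to $A=\{0\}\cup\{u_m:m\geq0\}$, the point $a=0$ and the leafwise homotopy $H(s,y)=(2\pi s,e^{-2\pi s}y)$. We get a smooth map $g$ defined near $0$ with
$$\delta\circ g\geq C^{-1}\delta,\qquad g(0)=0,\qquad g(u_m)=u_{m+1}\ \text{ for large }m.$$
Thus $g'(0)=e^{-2\pi}$, and $|g(y)|\leq|y|/2$ for small $|y|$. Fix a small $y<0$, so that $\delta(y)>0$. For every $r\geq1$, there is a constant $b_r$ such that for all $m\geq0$,
$$C^{-m}\delta(y)\leq\delta(g^m(y))\leq b_r\,2^{-mr}.$$
Taking $2^r>C$ and letting $m\to\infty$, we reach a contradiction.
\end{proof}

The dimension cannot be lowered. A Stefan foliation of $\R$ or $S^1$ is determined by the closed set of its zero-dimensional leaves. If $f$ is a smooth function with this zero set, the compactly supported multiples of $f\partial_x$ form an involutive module which generates the foliation.

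\begin{theorem}\label{main}
For every $n\geq3$, there is a Stefan foliation $\cL$ of $\R^n$ such that, for every open neighborhood $U$ of the origin, $\cL|_U$ is not homeomorphic to any finitely generated Stefan foliation.
\end{theorem}
\begin{proof}
By a theorem of Devaney and Nitecki \cite{dn}, the diffeomorphism $\varphi(x,y)=(10-y-x^2,x)$ of $\R^2$ has a horseshoe: there is a compact invariant set $T$ on which $\varphi$ is topologically conjugate to the shift on $\{0,1\}^{\mathbb Z}$. Consider the mapping torus
$$M_\varphi=(\R\times\R^2)/\big((t+1,w)\sim(t,\varphi(w))\big).$$
The image $\Lambda$ of $\R\times T$ is a compact invariant set of the vector field $\partial_t$. The maps $(x,y)\mapsto(s(10-x^2)-y,x)$, $0\leq s\leq1$, form an isotopy from a rotation to $\varphi$. Hence $M_\varphi$ is diffeomorphic to $S^1\times\R^2$, and we may regard $M_\varphi\times\R^{n-3}$ as an open subset of $\R^n$. Put $Z_0=\Lambda\times\{0\}$ and $Y_0=\chi\partial_t$, where $\chi$ is smooth, compactly supported in this open set, and equal to $1$ near $Z_0$. Let $\cL=\cL(Y,Z)$ be given by \eqref{acc}.

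Let $U$ be an open neighborhood of the origin. Choose $j$ with $D_j\subset U$, and identify $Z_j$ with $\Lambda$ and $\tau\in T$ with the class $[0,\tau]$. Since $Z_j$ is open in the set $S_1$ of $\cL|_U$, the map
$$\beta(t,\tau)=[\pi^{-1}\arctan t,\tau]$$
shows that $T$ is a totally disconnected transversal of $S_1$. For $i=0,1$, let $A_i\subset T$ be the set of sequences $(\tau_m)_{m\in\mathbb Z}$ with $\tau_0=i$, and let $h_i=\varphi|_{A_i}$. These are holonomy maps, with leafwise homotopy $H(s,\tau)=[s,\tau]$.

The composition $h_{i_\ell}\circ\dots\circ h_{i_1}$ is defined at $\tau$ if and only if $(\tau_0,\dots,\tau_{\ell-1})=(i_1,\dots,i_\ell)$. Hence $N(\ell)=2^\ell$, and the entropy is $\log2$. By Remark \ref{inv}, every Stefan foliation homeomorphic to $\cL|_U$ also has a family of holonomy maps of entropy $\log2$. By Theorem \ref{entropy}, it is not finitely generated.
\end{proof}

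\begin{remark}
The foliations of Theorems \ref{plane} and \ref{main} are finitely generated near every point other than the origin. This is clear outside $Z$. Near a point of $Z\setminus\{0\}$, take a flow box with coordinates $(t,y_1,\dots,y_{n-1})$ in which $Y=\partial_t$. There, $Z$ is the zero set of a smooth function $f(y)$, and the fields $\partial_t,f\partial_{y_1},\dots,f\partial_{y_{n-1}}$ generate an involutive module. For the same reason, the foliations $\cL(Y_0,Z_0)$ are finitely generated near every point, although the proofs above show that they are not finitely generated on $\R^n$. Finite generation of a Stefan foliation is therefore not a local property: the functions $f$ of the different flow boxes cannot be chosen comparable on the overlaps.
\end{remark}

\end{document}
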